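\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mh}{\mathit{Mh}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\up}{\uparrow}
\newcommand{\case}[1]{\par\medskip\noindent{\bf Case #1}.}

\title{The order of analytical reflection has length $\Gamma_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the ordering problem for iterated and simultaneous $\Sigma^1_n$- and $\Pi^1_n$-reflection on ordinals, with all levels $n$ mixed freely. In $L$, the least ordinals realizing these patterns have order type $\Gamma_0$, the Feferman--Sch\"utte ordinal, and the rank of a pattern is computable. For $n\leq 2$ the result holds in {\sf ZFC}, with order type $\varphi\varepsilon_00$. The proof resolves each level into Mahlo classes indexed by transfinite degrees.
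\end{abstract}

\section{Introduction}

Let $\Phi$ be a set of second-order formulas of set theory and $X$ a class of ordinals. Call a limit ordinal $\alpha$ \emph{$\Phi$-reflecting on $X$} if, whenever $\chi\in\Phi$, $a\in L_\alpha$ and $L_\alpha\models\chi(a)$, some $\beta\in X\cap\alpha$ satisfies $a\in L_\beta$ and $L_\beta\models\chi(a)$. Second-order variables range over all subsets of the structure. We write $\sigma^1_n(X)$ for the class of ordinals that are $\Sigma^1_n$-reflecting on $X$, and $\pi^1_n(X)$ for those that are $\Pi^1_n$-reflecting on $X$.

\emph{Patterns} are the expressions generated from the symbol $\emptyset$ by
\[
s\wedge t,\qquad \sigma^1_n(s),\qquad \pi^1_n(s)\qquad (n\geq1).
\]
Each pattern denotes a class, with $\emptyset$ read as the class of all ordinals and $\wedge$ as intersection. We identify a pattern with its class, and shorten $\sigma^1_n(\emptyset)$ and $\pi^1_n(\emptyset)$ to $\sigma^1_n$ and $\pi^1_n$. The \emph{level} of $s$ is the largest $n$ occurring in it, or $0$ if there is none. Let $|s|$ be the least member of $s$. The \emph{ordering problem} is to decide whether $|s|<|t|$. The \emph{reflection order} is the set of all ordinals $|s|$, and the \emph{rank} of $s$ is the position of $|s|$ in this set.

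The question of comparing reflecting ordinals goes back to Richter and Aczel \cite{RA}, and Aanderaa \cite{Aanderaa} proved $|\pi^1_1|<|\sigma^1_1|$. Aguilera \cite{Aguilera} introduced patterns and the ordering problem at level $1$. He solved the problem for conjunction-free patterns, whose order has length $\omega^\omega$, and showed that $\pi^1_1$, $\sigma^1_1$, $\sigma^1_1\wedge\pi^1_1$ and $\sigma^1_1(\sigma^1_1)$ have ranks $1$, $\omega$, $\omega^2$ and $\omega^\omega$. At higher levels it is known that $|\sigma^1_n|<|\pi^1_n|$ holds in $L$ for $n\geq2$, while projective determinacy reverses this inequality for odd $n$. See Aguilera and Switzer \cite{AS}, who study these ordinals in generic extensions. To our knowledge the order of patterns that mix several levels has not been determined in any model. We determine it in $L$.

Our method comes from Arai's ordinal analysis of first-order reflection \cite{Arai}. He resolves reflection into Mahlo classes $\Mh_k(\xi)$, where $k$ ranges over finitely many formula complexities. His step-down lemma \cite[Lemma 2.10]{Arai} shows that membership in a class with index $k+1$ acts as an exponent in the ordinal attached to index $k$. Here we construct such classes with a transfinite index, and the tower of exponentials becomes the Veblen hierarchy.

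The case of two levels shows how this happens. Think of the number of times that $\Sigma^1_1$-reflection can be iterated at $\alpha$ as the \emph{degree} of $\alpha$. The strength of $\Pi^1_1$-reflection at $\alpha$ depends on the degree, and each step in degree contributes one exponentiation to the rank. Patterns of level $1$ need only finite degrees. But an ordinal in $\sigma^1_2(\sigma^1_2)$ reflects properties of level $1$ onto $\sigma^1_2$, and this gives it infinite degree. More generally, a pattern of rank $a>0$ in the order generated by the upper level produces the degree $\omega^a$, and this degree contributes the Veblen function $\varphi a$. So placing a new level underneath an order of length $\theta$ yields an order of length $\varphi\theta0$.

\medskip
Let $\varphi$ be the binary Veblen function. Put $\gamma_0=1$ and $\gamma_{N+1}=\varphi\gamma_N0$, so that $\sup_N\gamma_N=\Gamma_0$.

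\begin{theorem}\label{th:L}
Assume $V=L$. The reflection order has length $\Gamma_0$. For each $N\geq1$ the patterns of level at most $N$ form an initial segment of length $\gamma_N$. The Veblen normal form of the rank of $s$ is computable from $s$, so the ordering problem is decidable.
\end{theorem}

The value $\gamma_1=\varepsilon_0$ is the first step of our induction, in which all degrees are finite. The subject of the paper is the interaction between levels. Here are some ranks in $L$.
\[
\begin{array}{c|c|c|c|c|c|c}
\sigma^1_2 & \pi^1_1(\sigma^1_2) & \sigma^1_2(\sigma^1_2) & \sigma^1_1(\sigma^1_2(\sigma^1_2)) & \pi^1_2 & \sigma^1_3 & \pi^1_3\\ \hline
\varepsilon_0 & \varepsilon_0+1 & \varepsilon_0\cdot2 & \varepsilon_\omega & \varphi\omega0 & \varphi\varepsilon_00 & \varphi(\varphi\omega0)0
\end{array}
\]

From level $3$ on some hypothesis beyond {\sf ZFC} is needed, and we treat only $V=L$. Below level $3$ none is needed.

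\begin{theorem}\label{th:ZFC}
In {\sf ZFC}, the order of the patterns of level at most $2$ has length $\varphi\varepsilon_00$, and their ranks are those computed in Theorem \ref{th:L}.
\end{theorem}

The same analysis applies to large cardinals. Fix $m\geq2$. For a class $X$ of inaccessible cardinals, let $\sigma^m_n(X)$ consist of the inaccessible $\kappa$ such that every $\Sigma^m_n$-sentence true in a structure $\langle V_\kappa,\in,A\rangle$ is true in $\langle V_\beta,\in,A\cap V_\beta\rangle$ for some $\beta\in X\cap\kappa$. Define $\pi^m_n(X)$ dually, and form patterns with $\emptyset$ read as the class of inaccessibles. Moschovakis \cite{Moschovakis} proved $|\sigma^m_n|<|\pi^m_n|$ in $L$, and Hauser \cite{Hauser} showed that the opposite inequality is consistent.

\begin{theorem}\label{th:card}
Assume $V=L$, fix $m\geq2$, and suppose that for each $n$ there is a $\Sigma^m_n$-indescribable cardinal. Then the least cardinals realizing patterns in $\wedge$, $\sigma^m_n$ and $\pi^m_n$ $(n\geq1)$ have order type $\Gamma_0$, and ranks are computable.
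\end{theorem}

We also borrow from provability logic. The operators $D_\lambda$ constructed below obey laws of Japaridze's logic {\sf GLP}, and our boxes are modelled on Ignatiev's description of its closed fragment \cite{Ignatiev}. Beklemishev \cite{Beklemishev} obtained notations for $\Gamma_0$ by putting transfinite modalities into the syntax, and the compositions of Veblen functions in Lemma \ref{lem:box} are, up to a shift, the hyperexponentials used by Fern\'andez-Duque and Joosten \cite{FJ}. Our patterns contain no transfinite indices, so these have to be recovered from the reflection properties themselves.

The paper is arranged as follows. Section \ref{sec:laws} proves six laws for the reflection operators. Section \ref{sec:Mahlo} defines the degrees and the Mahlo classes, and proves the step-down lemma. Section \ref{sec:patterns} matches patterns with Mahlo classes, and Section \ref{sec:proofs} derives the three theorems.

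We abbreviate `induction hypothesis' to IH, with MIH and SIH for the outer and inner hypotheses of a double induction. The symbol $\subset$ allows equality. We write $\xi=_{NF}\eta+\omega^\zeta$ when $\omega^\zeta$ is the last term of the Cantor normal form of $\xi$ and $\eta$ is the sum of the other terms. A \emph{non-limit} ordinal is zero or a successor.

\section{Reflection operators}\label{sec:laws}

In this section we assume $V=L$ and intersect all classes with $\omega_1$. This loses nothing, since every pattern has a countable member by Lemma \ref{lem:top}.

Let $Z_1$ be the set of countable admissible limits of admissible ordinals. For $N\geq2$ let
\[
Z_N=\{\alpha<\omega_1: L_\alpha\prec_{\Sigma_{N-1}}L_{\omega_1}\},
\]
a closed unbounded subset of $\omega_1$ contained in $Z_1$. Every $\Sigma^1_1$- or $\Pi^1_1$-reflecting ordinal belongs to $Z_1$, and membership in $Z_1$ is expressed by a first-order sentence. Hence we may read $\emptyset$ as $Z_1$. This changes only the patterns of level $0$, which still have rank $0$.

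\subsection{Comparison of witnesses}

Let $\alpha^+$ be the least admissible ordinal above $\alpha$. Put
\[
\begin{array}{llll}
\Phi_1=\Pi^1_1, & k_1=1, & M_1(\alpha)=L_{\alpha^+}, &\\
\Phi_n=\Sigma^1_n, & k_n=n-1, & M_n(\alpha)=L_{\omega_1} & (n\geq2),
\end{array}
\]
and let $\check\Phi_n$ be the class dual to $\Phi_n$. We use the following classical fact. For $n=1$ it is due to Barwise, Gandy and Moschovakis \cite{BGM}, cf.\ \cite{RA}. For $n\geq2$ it is the usual coding of hereditarily countable sets by reals, cf.\ \cite[Lemma 25.25]{Jech}.

\begin{proposition}\label{prp:coding}
For each $\Phi_n$-formula $\chi(x)$ there is a $\Sigma_{k_n}$-formula $\tau(v,x)$, and for each such $\tau$ there is such a $\chi$, for which
\[
L_\alpha\models\chi(a)\iff M_n(\alpha)\models\tau(L_\alpha,a)
\]
holds for all $\alpha\in Z_1$ and $a\in L_\alpha$.
\end{proposition}

Fix a universal $\Sigma_{k_n}$-formula $\exists y\,\psi_n(y,v,p)$ with $\psi_n\in\Pi_{k_n-1}$. Here the \emph{code} $p=\langle e,a\rangle$ consists of the number of a formula and a parameter. When $n$ is understood, we call $p\in L_\alpha$ \emph{true at $\alpha$} if $M_n(\alpha)\models\exists y\,\psi_n(y,L_\alpha,p)$. Let $\|p\|_\alpha$ be the least $\rho$ such that $L_\rho$ contains a witness $y$, and let $\|p\|_\alpha=\infty$ if $p$ is false at $\alpha$.

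The structure $M_n(\alpha)$ satisfies $\Sigma_{k_n}$-collection. The relation $\|p\|_\alpha<\|q\|_\alpha$ says that some $L_\rho$ contains a witness for $p$ and none for $q$. So Proposition \ref{prp:coding} gives the following, uniformly in $\alpha\in Z_1$.
\begin{itemize}
\item[(N1)] Every $\Phi_n$-statement with parameters is equivalent to the truth of a code.
\item[(N2)] The relations `$p$ is true' and $\|p\|<\|q\|$ are $\Phi_n$. Hence $\|p\|\leq\|q\|$ is $\check\Phi_n$.
\item[(N3)] $\Phi_n$ and $\check\Phi_n$ contain the first-order formulas, and are closed under $\wedge$, $\vee$ and quantification over codes.
\end{itemize}

\begin{lemma}\label{lem:top}
Let $N\geq2$.
\begin{enumerate}
\item $\sigma^1_N\cup\pi^1_N\subset Z_N$.
\item If $t$ has level less than $N$, then $Z_N\subset t$, $|t|<\min Z_N$, $\sigma^1_N(t)=Z_N$ and $\pi^1_N(t)=\pi^1_N(Z_N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
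Put $k=N-1$. Formula complexities refer to $L_{\omega_1}$.

1. Let $\alpha\in Z_1\setminus Z_N$. By the Tarski--Vaught test there are $a\in L_\alpha$ and $\psi\in\Pi_{k-1}$ such that $\exists y\,\psi(y,a)$ holds in $L_{\omega_1}$ but has no witness in $L_\alpha$. Let $\rho>\alpha$ be least such that $L_\rho$ contains a witness, and let $f$ be the $<_L$-least surjection from $\omega$ onto $\rho$. Then $\alpha=f(i)$ for some $i$. So $\alpha$ is the only solution of a $\Sigma_k$-formula $\tau(v,a)$, and also of the $\Pi_k$-formula $\forall u(\tau(u,a)\to u=v)$. By Proposition \ref{prp:coding} we get a $\Sigma^1_N$-statement and a $\Pi^1_N$-statement which hold at $\alpha$ and at no smaller member of $Z_1$. Thus $\alpha\notin\sigma^1_N\cup\pi^1_N$.

2. For $n<N$, the truth of a $\Phi_n$-code at $\beta$ is a $\Delta_k$-relation. Since $\Delta_k$ is closed under bounded quantification, $t$ is a $\Delta_k$-class. Suppose that a $\Sigma^1_N$-statement with parameter $a$ holds at $\alpha\in Z_N\cap t$. Then `it holds at some $\beta\in t$ with $a\in L_\beta$' is a true $\Sigma_k$-statement, so there is such a $\beta<\alpha$. Therefore $Z_N\cap t\subset\sigma^1_N(t)$.

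As $\sigma^1_N(t)\subset\sigma^1_n(t)\cap\pi^1_n(t)$ for $n<N$, induction on $t$ yields $Z_N\subset t$. Together with part 1 this gives $\sigma^1_N(t)=Z_N$, and hence $|t|<\min Z_N$.

Finally, $\alpha\in Z_N$ says that every true $\Sigma_k$-sentence with parameters in $L_\alpha$ holds in $L_\alpha$. This is a $\Pi_k$-property of $\alpha$, hence a $\Pi^1_N$-property. By part 1, $\pi^1_N(t)=\pi^1_N(t\cap Z_N)=\pi^1_N(Z_N)$.
\end{proof}

\subsection{Laws for the operators}

Fix $N\geq1$ and put $Z=Z_N$. For $X\subset Z$ and $1\leq n\leq N$, let $P_nX$ be the set of countable ordinals that are $\Phi_n$-reflecting on $X$, and $Q_nX$ the set of those that are $\check\Phi_n$-reflecting on $X$. Thus
\[
(P_1,Q_1)=(\pi^1_1,\sigma^1_1),\qquad (P_n,Q_n)=(\sigma^1_n,\pi^1_n)\quad(n\geq2).
\]
Both $P_nX$ and $Q_nX$ are subsets of $Z$. For $N\geq2$ this is because $Z$ is closed.

Call $X\subset Z$ \emph{local} if one first-order formula without parameters defines $X\cap\alpha$ in $L_\alpha$ for all $\alpha\in Z$. The set $Z$ is local: for $N\geq2$ and $\beta<\alpha\in Z$, we have $\beta\in Z$ iff $L_\beta\prec_{\Sigma_{N-1}}L_\alpha$. Moreover:
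\begin{itemize}
\item[(N4)] For $n\leq N$ and $\alpha\in Z$, the truth of a $\Phi_n$-code at $\beta\in Z\cap\alpha$ is first-order definable in $L_\alpha$, uniformly in $\alpha$.
\end{itemize}
For $n=1$ this holds because $\beta^+<\alpha$, and for $n\geq2$ because $L_\alpha\prec_{\Sigma_{n-1}}L_{\omega_1}$.

Fix $n$ and a local $X$. Let $T_X(\alpha)$ be the set of codes $p\in L_\alpha$ that are true at every $\beta\in X\cap\alpha$ with $p\in L_\beta$. Define $F_X(\alpha)$ in the same way with `false' for `true'. By (N4) these sets are uniformly first-order definable. By (N1), for $\alpha\in Z$,
\begin{align*}
\alpha\in Q_nX&\iff\text{every $p\in T_X(\alpha)$ is true at $\alpha$},\\
\alpha\in P_nX&\iff\text{every $p\in F_X(\alpha)$ is false at $\alpha$}.
\end{align*}
So, on $Z$, the class $Q_nX$ is defined by a $\Phi_n$-sentence and $P_nX$ by a $\check\Phi_n$-sentence. By (N4) both are local. Local classes are also closed under $\cap$, $\cup$ and $\setminus$.

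For $n=1$ and patterns $X,Y$, the laws (R2) and (R3) below are in \cite[Section 3]{Aguilera}, as is a weaker form of (R4). The comparison of witnesses follows Aanderaa \cite{Aanderaa} and Simpson \cite{Simpson}.

\begin{lemma}\label{lem:laws}
Let $X,Y,W$ be local, $P=P_n$, $Q=Q_n$ and $O\in\{P,Q\}$.
\begin{itemize}
\item[\rm(R1)] $O(X\cup Y)=OX\cup OY$, $OOX\subset OX$ and $QX=Q(X\setminus QX)$. Each member of $OX$ lies above a member of $X$.
\item[\rm(R2)] $PX\cap QY\subset P(X\cap QY)\cap Q(Y\cap PX)$.
\item[\rm(R3)] $QX\subset Q(X\cap PX)$.
\item[\rm(R4)] $PQX\subset PX\cup QX$.
\item[\rm(R5)] If $Y\subset QW$, then $QX\cap QY\subset Q(Y\cap QX)\cup Q(X\cap QW)$.
\item[\rm(R6)] If $l<n$ and $O'\in\{P_l,Q_l\}$, then $OX\subset O'X$ and $OX\cap O'Y=O(X\cap O'Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(R1). The equation for unions follows from closure under $\wedge$. For $OOX\subset OX$, reflect twice. For the next equation, reflect a given statement to the least possible $\beta\in X$; then $\beta\notin QX$. The last assertion is clear.

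(R2). Conjoin the statement to be reflected with the sentence defining $QY$, respectively $PX$.

(R3). Let $\alpha\in QX$. If $\alpha\in PX$, use (R2). Otherwise choose $p\in F_X(\alpha)$ true at $\alpha$ with $\|p\|_\alpha$ minimal. The $\check\Phi_n$-statement
\[
\forall q\in F_X\ (\|p\|\leq\|q\|)
\]
holds at $\alpha$. Reflect it to some $\beta\in X$, together with any given $\check\Phi_n$-statement true at $\alpha$. Since $\|p\|_\beta=\infty$, every $q\in F_X(\beta)$ is false at $\beta$. Hence $\beta\in PX$.

(R4). Let $\alpha\in PQX\setminus QX$, and choose $q\in T_X(\alpha)$ false at $\alpha$. Let $p$ be true at $\alpha$. Then $\|p\|<\|q\|$ holds at $\alpha$, and so at some $\beta\in QX\cap\alpha$. Reflect $\|p\|\leq\|q\|$ from $\beta$ to some $\beta'\in X$. At $\beta'$ the code $q$ is true, and therefore so is $p$. Thus $\alpha\in PX$.

(R5). Let $w$ be a code for the sentence defining $QW$, and let $\alpha\in QX\cap QY$. Suppose first that $\forall q\in T_X\,(\|q\|\leq\|w\|)$ holds at $\alpha$. This statement is $\check\Phi_n$. At any $\beta\in Y$ the code $w$ is true, so the statement implies $\beta\in QX$. Hence $\alpha\in Q(Y\cap QX)$.

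Otherwise $\|w\|_\alpha\leq\|q\|_\alpha$ for some $q\in T_X(\alpha)$. This is again a $\check\Phi_n$-statement. At any $\beta\in X\cap\alpha$ with $q\in L_\beta$ the code $q$ is true, so the statement implies $\beta\in QW$. Hence $\alpha\in Q(X\cap QW)$.

(R6). We have $\Phi_l\cup\check\Phi_l\subset\Phi_n\cap\check\Phi_n$. This gives $OX\subset O'X$ and $OX\cap O'Y\subset O(X\cap O'Y)$. The converse follows from $OO'Y\subset O'O'Y\subset O'Y$.
\end{proof}

\section{Mahlo classes of transfinite degree}\label{sec:Mahlo}

This section and the next use only Lemma \ref{lem:laws} and the closure properties of local classes. All classes that occur are local.

\begin{definition}\label{df:res}
\begin{enumerate}
\item For $n\leq N$, write $X\sq_nY$ if $X\subset Y\subset X\cup Q_nX$. Let $\sq_{N+1}$ be equality.
\item An \emph{$n$-pattern} is built from $\emptyset$ by $\wedge$ and the operators $P_l,Q_l$ with $n\leq l\leq N$. Here $\emptyset$ denotes $Z$.
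\item A \emph{resolution} of level $n$ and length $\theta$ is a sequence $(U(\zeta))_{\zeta<\theta}$ of local classes such that:
\begin{enumerate}
\item $U(0)=Z$, and $U(\zeta)\subset P_nU(\nu)\cup Q_nP_nU(\nu)$ whenever $\nu<\zeta$;
\item for each $n$-pattern $s$ there is a $\zeta$ with $s\sq_nU(\zeta)$;
\item for each $\zeta$ there is an $n$-pattern $s$ with $s\sq_nU(\zeta)$.
\end{enumerate}
\end{enumerate}
\end{definition}

By (R1), $\sq_n$ is transitive. If $X\sq_nY$, then $Q_nX=Q_nY$, and $X$ and $Y$ have the same least element unless both are empty. The one-term sequence $(Z)$ is a resolution of level $N+1$.

\begin{mlemma}\label{lem:main}
Let $1\leq n\leq N$. If there is a resolution of level $n+1$ and length $\theta$, then there is one of level $n$ and length $\varphi\theta0$.
\end{mlemma}

The proof occupies this section and the next. Fix a resolution $(U(\zeta))_{\zeta<\theta}$ of level $n+1$, and write $P,Q,\sq$ for $P_n,Q_n,\sq_n$. A \emph{low class} is a finite intersection of classes $PY$ and $QY$, the empty intersection being $Z$.

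\begin{proposition}\label{prp:upper}
Let $C$ be a low class.
\begin{enumerate}
\item If $\nu<\zeta<\theta$, then $U(\zeta)\cap C\subset P(U(\nu)\cap C)\cap Q(U(\nu)\cap C)$.
\item If $X\sq_{n+1}Y$, then $X\cap C\sq_{n+1}Y\cap C$, $X\sq Y$ and $PX=PY$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both parts are trivial for $n=N$, so let $n<N$. Put $V=U(\nu)\cap C$. By (R6), $U(\zeta)\cap C\subset P_{n+1}V\cup Q_{n+1}P_{n+1}V$, and this is contained in $PV\cap QV$ by (R6) and (R1). Part 2 follows from $Q_{n+1}X\cap C=Q_{n+1}(X\cap C)$ and $Q_{n+1}X\subset PX\cap QX$.
\end{proof}

\subsection{Degrees}

Put $\Lambda=\omega^\theta$. Ordinals below $\Lambda$ are called \emph{degrees}, and $\delta,\kappa,\lambda,\mu$ range over them.

\begin{definition}
Let $S(0)=Z$, and $S(\delta)=QS(\eta)\cap U(\zeta)$ for $\delta=_{NF}\eta+\omega^\zeta$. Put
\[
S_\delta=S(\delta)\cup QS(\delta).
\]
\end{definition}

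Note that $S(\delta+1)=QS(\delta)$.

\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item If $\eta<\delta$, then $S(\delta)\subset QS(\eta)$.
\item $QS(\eta)\cap U(\zeta)=S(\eta+\omega^\zeta)$ for all $\eta<\Lambda$ and $\zeta<\theta$.
\item $S_0=Z$ and $S_{\delta+1}=QS_\delta=QS(\delta)$. If $\mu\leq\lambda$, then $S_\lambda\subset S_\mu$. Also $S_\delta\setminus S_{\delta+1}\subset S(\delta)$.
\item If $\kappa$ is non-limit and $0<\zeta<\theta$, then $S_\kappa\cap U(\zeta)=S(\kappa+\omega^\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Use main induction on $\delta=_{NF}\delta'+\omega^\zeta$ and subsidiary induction on $\eta$. Let $\alpha\in QS(\delta')\cap U(\zeta)$. For $\eta\leq\delta'$ the claim follows from MIH and (R1). If $\delta'<\eta<\delta$, then $\eta=_{NF}\eta'+\omega^\nu$ with $\nu<\zeta$. By SIH, $\alpha$ lies in the low class $QS(\eta')$. Proposition \ref{prp:upper}.1 gives $\alpha\in Q(U(\nu)\cap QS(\eta'))=QS(\eta)$.

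2. Write $\eta+\omega^\zeta=_{NF}\eta'+\omega^\zeta$, where $\eta'\leq\eta$. By part 1, $QS(\eta)\subset QS(\eta')$ and $S(\eta+\omega^\zeta)\subset QS(\eta)$.

3. This follows from part 1 and (R1).

4. For $\kappa=\eta+1$ apply part 2, noting that $\kappa+\omega^\zeta=\eta+\omega^\zeta$. For $\kappa=0$ use $U(\zeta)\subset QZ$, which holds by Proposition \ref{prp:upper}.1.
\end{proof}

\begin{definition}
$R_\lambda X=S_\lambda\cap P(X\cap S_\lambda)$ and $D_\lambda X=R_\lambda X\cup QR_\lambda X$.
\end{definition}

The operator $D_\lambda$ preserves finite unions. We have $D_\lambda X\subset S_\lambda$, $D_\lambda X\setminus S_{\lambda+1}\subset R_\lambda X$, and $D_\lambda X\subset D_\mu X$ for $\mu\leq\lambda$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item $D_\lambda X\cap S_{\lambda+1}=QR_\lambda X=QD_\lambda X$.
\item $Q(X\cap S_\lambda)\subset D_\lambda X$ and $D_\lambda D_\lambda X\subset D_\lambda X$.
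\item If $\mu<\lambda$ and $W\subset S_\lambda$, then $QW\cap D_\mu Y\subset Q(W\cap D_\mu Y)$.
\item If $\mu<\lambda$, then $D_\lambda X\cap D_\mu Y=D_\lambda(X\cap D_\mu Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (R2), $R_\lambda X\cap QS_\lambda\subset QR_\lambda X$. The rest follows from (R1).

2. The first inclusion follows from (R3). By (R4) and (R1),
\[
R_\lambda D_\lambda X\subset S_\lambda\cap(PR_\lambda X\cup QR_\lambda X)\subset D_\lambda X.
\]
Then also $QR_\lambda D_\lambda X\subset QD_\lambda X\subset D_\lambda X$.

3. Put $V=R_\mu Y$ and $V'=V\cap S_{\mu+1}$, and let $\alpha\in QW\cap D_\mu Y$. As $\alpha\in S_{\mu+1}$, part 1 gives $\alpha\in QV$. We are done if $\alpha\in Q(W\cap QV)$, so assume that this fails.

Since $W\subset QS_\mu$, (R5) gives $\alpha\in QV'$. By part 1, $V'\subset QV$, so a second use of (R5) gives $\alpha\in Q(V'\cap QW)$. By (R2),
\[
V'\cap QW\subset P(Y\cap S_\mu)\cap QW\subset Q(W\cap V).
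\]
Hence $\alpha\in Q(W\cap V)\subset Q(W\cap D_\mu Y)$.

4. We have $S_\lambda\cap D_\mu Y\subset QR_\mu Y$ by part 1. So (R2) gives $R_\lambda X\cap D_\mu Y\subset R_\lambda(X\cap D_\mu Y)$. From this and part 3,
\[
QR_\lambda X\cap D_\mu Y\subset Q(R_\lambda X\cap D_\mu Y)\subset QR_\lambda(X\cap D_\mu Y).
\]
For the converse, $D_\lambda D_\mu Y\subset D_\mu D_\mu Y\subset D_\mu Y$.
\end{proof}

\subsection{The step-down lemma}

Each epsilon number $\xi<\varphi\theta0$ is uniquely of the form $\varphi a\zeta$ with $0<a<\theta$ and $\zeta<\xi$. Arguments of $\Mh_\lambda$ range over ordinals below $\varphi\theta0$.

\begin{definition}\label{df:Mh}
The classes $\Mh_\lambda(\xi)$ are defined by recursion on $\xi$, for all degrees $\lambda$ at once.
\begin{enumerate}
\item $\Mh_\lambda(0)=S_\lambda$ and $\Mh_\lambda(\eta+1)=D_\lambda\Mh_\lambda(\eta)$.
\item If $\xi=_{NF}\eta+\omega^{1+\zeta}$ is not an epsilon number, then
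\[
\Mh_\lambda(\xi)=\Mh_\lambda(\eta+1)\cap\Mh_{\lambda+1}(\zeta).
\]
\item If $\xi=\varphi a\zeta$ with $0<a<\theta$ and $\zeta<\xi$, then $\Mh_\lambda(\xi)=\Mh_{\lambda+\omega^a}(\zeta)$.
\end{enumerate}
\end{definition}

By induction, $\Mh_\lambda(\xi)\subset S_\lambda$. Put $e_0(\zeta)=\omega^{1+\zeta}$, and $e_a(\zeta)=\varphi a\zeta$ for $a>0$.

\begin{proposition}\label{prp:shift}
$\Mh_\lambda(e_a(\zeta))=\Mh_{\lambda+\omega^a}(\zeta)$ for all $a<\theta$ and all $\zeta$. The equation in Definition \ref{df:Mh}.2 also holds when $\xi$ is an epsilon number.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:D}.2, $S_{\lambda+1}\subset\Mh_\lambda(1)$. So the first assertion holds by definition when $\zeta<e_a(\zeta)$. Otherwise $\zeta=\varphi b\nu$ with $b>a$ and $\nu<\zeta$. Then both sides equal $\Mh_{\lambda+\omega^b}(\nu)$, because $\omega^a+\omega^b=\omega^b$. The second assertion follows from the case $a=0$.
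\end{proof}

\begin{lemma}[Step-down]\label{lem:stepdown}
\begin{enumerate}
\item If $\eta<\xi$, then $\Mh_\lambda(\xi)\subset\Mh_\lambda(\eta+1)$.
\item $\Mh_\lambda(\eta+1)\cap\Mh_{\lambda+1}(\zeta)=\Mh_\lambda(\eta+\omega^{1+\zeta})$ for all $\eta$ and $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1 and 2 of Lemma \ref{lem:D} give
\begin{equation}\label{eq:succ}
\Mh_\kappa(\eta'+1)\cap S_{\kappa+1}=Q\Mh_\kappa(\eta'+1)\subset\Mh_\kappa(\eta'+2).
\end{equation}
For $\eta=_{NF}\eta'+\omega^{1+\nu}$, Lemma \ref{lem:D}.4 and Proposition \ref{prp:shift} give
\begin{equation}\label{eq:lim}
\Mh_\kappa(\eta'+1)\cap\Mh_{\kappa+1}(\nu+1)=D_{\kappa+1}\Mh_\kappa(\eta)\subset\Mh_\kappa(\eta+1).
\end{equation}
We prove part 1 by main induction on $\xi$, for all $\lambda$, with subsidiary induction on $\eta$. Let $\alpha\in\Mh_\lambda(\xi)$.

\case{1} $\xi=\xi'+1$. For $\eta<\xi'$, MIH gives $\alpha\in D_\lambda D_\lambda\Mh_\lambda(\eta)\subset\Mh_\lambda(\eta+1)$. For $\eta=\xi'$ there is nothing to prove.

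\case{2} $\xi=_{NF}\xi'+\omega^{1+\zeta}$ is not an epsilon number. Then $\zeta<\xi$ and $\alpha\in\Mh_\lambda(\xi'+1)\cap\Mh_{\lambda+1}(\zeta)$. For $\eta\leq\xi'$ argue as in Case 1. Let $\xi'<\eta<\xi$. If $\eta$ is a successor, use SIH and (\ref{eq:succ}). Otherwise $\eta=_{NF}\eta'+\omega^{1+\nu}$ with $\nu<\zeta$. Then $\alpha\in\Mh_\lambda(\eta'+1)$ by SIH, and $\alpha\in\Mh_{\lambda+1}(\nu+1)$ by MIH. Apply (\ref{eq:lim}).

\case{3} $\xi=\varphi a\zeta$ with $a>0$ and $\zeta<\xi$. Put $\mu=\lambda+\omega^a$, so that $\alpha\in\Mh_\mu(\zeta)$. By induction on $\eta<\xi$ we show
\[
\alpha\in\Mh_\kappa(\eta+1)\quad\text{for all $\kappa$ with $\lambda\leq\kappa<\mu$}.
\]
For such $\kappa$ we have $\kappa+\omega^a=\mu$, and $\kappa+\omega^b<\mu$ for $b<a$. In particular $\kappa+1<\mu$, and $\alpha\in S_{\kappa+1}$. This settles $\eta=0$, and (\ref{eq:succ}) settles the successor step. If $\eta=_{NF}\eta'+\omega^{1+\nu}$ is not an epsilon number, apply SIH to $\eta'$ at $\kappa$ and to $\nu$ at $\kappa+1$, and then use (\ref{eq:lim}).

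Finally let $\eta=\varphi b\nu$ with $b>0$ and $\nu<\eta$. If $b<a$, then SIH gives
\[
\alpha\in D_{\kappa+\omega^b}\Mh_{\kappa+\omega^b}(\nu)\subset D_\kappa\Mh_\kappa(\eta).
\]
If $b\geq a$, then $\eta=\varphi a\nu'$ for some $\nu'<\zeta$, and $\Mh_\kappa(\eta)=\Mh_\mu(\nu')$ by Proposition \ref{prp:shift}. MIH for $\zeta$ gives $\alpha\in D_\mu\Mh_\mu(\nu')\subset D_\kappa\Mh_\kappa(\eta)$.

\medskip
For part 2, write $\xi=\eta+\omega^{1+\zeta}=_{NF}\eta'+\omega^{1+\zeta}$ with $\eta'\leq\eta$. Then $\Mh_\lambda(\xi)=\Mh_\lambda(\eta'+1)\cap\Mh_{\lambda+1}(\zeta)$. By part 1,
\[
\Mh_\lambda(\xi)\subset\Mh_\lambda(\eta+1)\subset\Mh_\lambda(\eta'+1),
\]
and the equation follows.
\end{proof}

\subsection{Boxes}

\begin{definition}
A \emph{$\delta$-box} is a class of the form
\begin{equation}\label{eq:box}
B=S_\delta\cap\bigcap_{i<r}\Mh_{\lambda_i}(\eta_i+1)\qquad(r<\omega,\ \lambda_i\leq\delta).
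\end{equation}
\end{definition}

The intersection of two $\delta$-boxes is a $\delta$-box. By Lemma \ref{lem:stepdown}.1, among factors with the same $\lambda_i$ only the one with the largest $\eta_i$ matters. So we may assume that the $\lambda_i$ are distinct. By induction on $\xi$, each $\Mh_\lambda(\xi)$ is a $\delta$-box for some $\delta\geq\lambda$.

\begin{lemma}\label{lem:box}
Let $B$ be the $\delta$-box {\rm(\ref{eq:box})}, and let $\lambda\leq\delta$.
\begin{enumerate}
\item $QB=B\cap S_{\delta+1}$, and $PB\cap S_\delta\subset B$.
\item $B=\Mh_0(\xi)$ for some $\xi$, and $D_\lambda B$ is a $\lambda$-box.
\item $X\sq B$ iff $B\setminus S_{\delta+1}\subset X\subset B$. In this case $D_\lambda X=D_\lambda B$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each factor of (\ref{eq:box}) other than $S_\delta$ has the form $D_{\lambda_i}Y$. By Lemma \ref{lem:D}, $QD_{\lambda_i}Y$ and $R_{\lambda_i}D_{\lambda_i}Y$ are contained in $D_{\lambda_i}Y$. Hence $QB\subset B\cap S_{\delta+1}$ and $PB\cap S_\delta\subset B$.

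Conversely let $\alpha\in B\cap S_{\delta+1}$. Let $W$ be the factor with $\lambda_i=\delta$, or $S_\delta$ if there is none. Then $\alpha\in QW$ by Lemma \ref{lem:D}.1. Adding the other factors one at a time by Lemma \ref{lem:D}.3, we obtain $\alpha\in QB$.

2. Let $\mu=\kappa+\omega^{a_1}+\cdots+\omega^{a_j}$ with $j\geq1$, and put $\rho=e_{a_1}\cdots e_{a_j}(\zeta)$. By Proposition \ref{prp:shift}, $\Mh_\mu(\zeta)=\Mh_\kappa(\rho)$. The ordinal $\rho$ has the form $\omega^{1+\nu}$, so this class equals $\Mh_{\kappa+1}(\nu)$. Lemma \ref{lem:stepdown}.2 now gives
\[
\Mh_\kappa(\eta+1)\cap\Mh_\mu(\zeta)=\Mh_\kappa(\eta+\rho).
\]
Start with the class $W$ of part 1, which has the form $\Mh_\delta(\zeta)$. Use the last equation to absorb the remaining factors with $\lambda_i\geq\lambda$, in decreasing order of $\lambda_i$. If necessary, lower the index to $\lambda$ by $\Mh_\mu(\zeta)=\Mh_\lambda(\rho)$. We obtain an ordinal $\xi$ such that
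\[
B=\Mh_\lambda(\xi)\cap\bigcap_{\lambda_i<\lambda}\Mh_{\lambda_i}(\eta_i+1).
\]
For $\lambda=0$ this is the first assertion. For the second, Lemma \ref{lem:D}.4 gives
\[
D_\lambda B=\Mh_\lambda(\xi+1)\cap\bigcap_{\lambda_i<\lambda}\Mh_{\lambda_i}(\eta_i+1).
\]

3. If $X\sq B$, then $B\setminus S_{\delta+1}\subset X$ because $QX\subset S_{\delta+1}$. Conversely, let $B\setminus S_{\delta+1}\subset X\subset B$. By part 1 and (R1),
\[
B\cap S_{\delta+1}=QB=Q(B\setminus QB)\subset QX,
\]
so $X\sq B$. Finally $X\subset S_\lambda$, and Lemma \ref{lem:D}.2 gives $D_\lambda QX\subset D_\lambda D_\lambda X\subset D_\lambda X$. Hence $D_\lambda B=D_\lambda X$.
\end{proof}

\section{Resolving patterns into Mahlo classes}\label{sec:patterns}

We first separate an $n$-pattern $s$ into an $(n+1)$-pattern $s^\up$ and a low class $C(s)$:
\[
\begin{array}{lll}
\emptyset^\up=\emptyset, & C(\emptyset)=Z, &\\
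(s\wedge t)^\up=s^\up\wedge t^\up, & C(s\wedge t)=C(s)\cap C(t), &\\
(Os)^\up=O(s^\up), & C(Os)=C(s) & \text{for $O$ of level above $n$},\\
(Os)^\up=\emptyset, & C(Os)=Os & \text{for $O\in\{P,Q\}$}.
\end{array}
\]
By (R6) and induction, $s=s^\up\cap C(s)$. Choose $\zeta(s)<\theta$ with $s^\up\sq_{n+1}U(\zeta(s))$, and put $s^*=U(\zeta(s))\cap C(s)$. Proposition \ref{prp:upper}.2 gives
\begin{equation}\label{eq:star}
s\sq s^*\quad\text{and}\quad Ps=Ps^*.
\end{equation}
Write $\kappa\oplus0=\kappa$, and $\kappa\oplus\zeta=\kappa+\omega^\zeta$ for $0<\zeta<\theta$.

\begin{lemma}\label{lem:pattern}
For each $n$-pattern $s$ there are a non-limit degree $d(s)$ and $\lambda$-boxes $B_\lambda(s)$, for $\lambda\geq d(s)$, with the following properties.
\begin{enumerate}
\item $C(s)\subset S_{d(s)}$ and $PC(s)\cap S_{d(s)}\subset C(s)$.
\item $C(s)\cap S_\lambda\sq B_\lambda(s)$ for all $\lambda\geq d(s)$.
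\item $s^*\cap S_\kappa\sq B_{\kappa\oplus\zeta(s)}(s)$ for all non-limit $\kappa\geq d(s)$.
\end{enumerate}
In particular $s\sq B_{d(s)\oplus\zeta(s)}(s)$.
\end{lemma}
\begin{proof}
We use the description of $\sq$ in Lemma \ref{lem:box}.3 throughout.

Property 3 follows from property 2. This is clear if $\zeta(s)=0$. Otherwise put $\delta=\kappa\oplus\zeta(s)$. Lemma \ref{lem:degree}.4 gives $s^*\cap S_\kappa=C(s)\cap S(\delta)$, and we have $S_\delta\setminus S_{\delta+1}\subset S(\delta)\subset S_\delta$. The final assertion follows from property 3 with $\kappa=d(s)$, together with (\ref{eq:star}).

We prove properties 1 and 2 by induction on $s$.

\case{1} $s=\emptyset$. Take $d(s)=0$ and $B_\lambda(s)=S_\lambda$.

\case{2} $s=t\wedge t'$. Take $d(s)=\max\{d(t),d(t')\}$ and $B_\lambda(s)=B_\lambda(t)\cap B_\lambda(t')$.

\case{3} $s=Ot$ with $O$ of level above $n$. Then $C(s)=C(t)$, and we keep the data of $t$.

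\case{4} $s=Qt$. Put $\delta=d(t)\oplus\zeta(t)$ and $B=B_\delta(t)$. By IH, $t\sq B$, so
\[
C(s)=Qt=QB=B\cap S_{\delta+1}.
\]
Take $d(s)=\delta+1$ and $B_\lambda(s)=B\cap S_\lambda$. Property 2 holds with equality, and property 1 follows from Lemma \ref{lem:box}.1.

\case{5} $s=Pt$. Take $d(s)=0$. Property 1 follows from (R1). Fix a degree $\lambda$. If $\lambda$ is non-limit, let $\kappa=\lambda$. If $\lambda=_{NF}\eta+\omega^a$ with $a>0$, let $\kappa=\eta+1$. Put
\[
\kappa'=\max\{\kappa,d(t)\},\qquad\delta=\kappa'\oplus\zeta(t).
\]

\case{5.1} $\delta\geq\lambda$. Let $X=t^*\cap S_\kappa$. Since $t^*\subset S_{d(t)}$, we have $X=t^*\cap S_{\kappa'}$. So IH gives $X\sq B_\delta(t)$, and in particular $X\subset S_\lambda$.

The class $S_\kappa$ contains $S_\lambda$, and is either $Z$ or of the form $QY$. By (\ref{eq:star}) and (R2),
\[
Pt\cap S_\lambda=PX\cap S_\lambda=R_\lambda X.
\]
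By Lemma \ref{lem:box}, $D_\lambda X=D_\lambda B_\delta(t)$ is a $\lambda$-box. We take it as $B_\lambda(s)$. Property 2 holds because $D_\lambda X\setminus S_{\lambda+1}\subset R_\lambda X\subset D_\lambda X$.

\case{5.2} $\delta<\lambda$. Then $\lambda=_{NF}\eta+\omega^a$ is a limit and $d(t)<\lambda$. Moreover $\zeta(t)<a$, since otherwise $\delta\geq\eta+\omega^a$. Take $B_\lambda(s)=B_\lambda(t)$. By IH,
\[
Pt\cap S_\lambda\subset PC(t)\cap S_\lambda\subset C(t)\cap S_\lambda\subset B_\lambda(t).
\]
In the other direction, IH, Proposition \ref{prp:upper}.1 and (\ref{eq:star}) give
\[
B_\lambda(t)\setminus S_{\lambda+1}\subset C(t)\cap S(\lambda)\subset C(t)\cap U(a)\subset Pt^*=Pt.
\]
This proves property 2.
\end{proof}

Next we show that every Mahlo class is reached by a pattern.

\begin{lemma}\label{lem:onto}
For all $\lambda<\Lambda$ and $\xi<\varphi\theta0$ there is an $n$-pattern $w_\lambda(\xi)\sq\Mh_\lambda(\xi)$.
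\end{lemma}
\begin{proof}
For $\zeta<\theta$ choose an $(n+1)$-pattern $r_\zeta\sq_{n+1}U(\zeta)$. Let $t_0=\emptyset$, and $t_\lambda=Qt_\eta\wedge r_\zeta$ for $\lambda=_{NF}\eta+\omega^\zeta$. By induction and Proposition \ref{prp:upper}.2, $t_\lambda\sq_{n+1}S(\lambda)$. Hence
\begin{equation}\label{eq:t}
t_\lambda\cap C\sq S(\lambda)\cap C\quad\text{for every low class $C$}.
\end{equation}
We define $w_\lambda(\xi)$ by recursion on $\xi$.

\case{1} $\xi=0$. Take $t_\lambda$. Then $t_\lambda\sq S(\lambda)\sq S_\lambda$.

\case{2} $\xi=\eta+1$. Take $t_\lambda\wedge Pw$, where $w=w_\lambda(\eta)$. The class $\Mh_\lambda(\eta)$ is a $\delta$-box with $\delta\geq\lambda$. So IH and Lemma \ref{lem:box}.3 give $D_\lambda w=\Mh_\lambda(\xi)$, which is a $\lambda$-box. As $w\subset S_\lambda$,
\[
D_\lambda w\setminus S_{\lambda+1}\subset S(\lambda)\cap Pw\subset D_\lambda w.
\]
Thus $S(\lambda)\cap Pw\sq\Mh_\lambda(\xi)$, and we conclude by (\ref{eq:t}).

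\case{3} $\xi=_{NF}\eta+\omega^{1+\zeta}$ is not an epsilon number. Take $Qw_\lambda(\eta+1)\wedge w_{\lambda+1}(\zeta)$. By IH and Lemma \ref{lem:D}.1,
\[
Qw_\lambda(\eta+1)=\Mh_\lambda(\eta+1)\cap S_{\lambda+1}.
\]
So our pattern denotes $\Mh_\lambda(\eta+1)\cap w_{\lambda+1}(\zeta)$. The class $\Mh_{\lambda+1}(\zeta)$ is a $\delta$-box for some $\delta>\lambda$, and $\Mh_\lambda(\xi)$ is a $\delta$-box for the same $\delta$. The claim follows from IH and Lemma \ref{lem:box}.3.

\case{4} $\xi=\varphi a\zeta$ with $a>0$ and $\zeta<\xi$. Take $w_{\lambda+\omega^a}(\zeta)$.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{lem:main}]
We check that $(\Mh_0(\xi))_{\xi<\varphi\theta0}$ is a resolution of level $n$. We have $\Mh_0(0)=Z$ and $D_0X=PX\cup QPX$, so condition (a) of Definition \ref{df:res}.3 is Lemma \ref{lem:stepdown}.1. Condition (b) follows from Lemmas \ref{lem:pattern} and \ref{lem:box}.2. Condition (c) is Lemma \ref{lem:onto}.
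\end{proof}

The construction is effective. Represent a box by $\delta$ and the list of pairs $(\lambda_i,\eta_i)$. The proofs of Lemmas \ref{lem:box}.2 and \ref{lem:pattern} then give a recursion which computes an ordinal $\xi$ with $s\sq\Mh_0(\xi)$ from the ordinals $\zeta(t)$, for $t$ a subpattern of $s$. It uses only comparison, addition, left subtraction, Cantor normal forms and $\varphi$. All of these are computable on Veblen normal forms below $\Gamma_0$.

\section{The length of the reflection order}\label{sec:proofs}

Start from the resolution $(Z)$ of level $N+1$ and apply Main Lemma \ref{lem:main} $N$ times. This yields a resolution $(U(\xi))_{\xi<\gamma_N}$ of level $1$, and a computable map $o_N$ with $s\sq_1U(o_N(s))$ for all $1$-patterns $s$.

Suppose that all $1$-patterns are non-empty. Then so is each $U(\xi)$, by condition (c). By condition (a) and (R1), the function $\xi\mapsto\min U(\xi)$ is strictly increasing. By conditions (b) and (c), its range is the set of least elements of $1$-patterns. We have shown the following.

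\begin{proposition}\label{prp:length}
If all $1$-patterns are non-empty, then their least elements have order type $\gamma_N$, and the least element of $s$ has position $o_N(s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:L}]
By Lemma \ref{lem:top}.2 every pattern is non-empty. For $N=1$, the $1$-patterns over $Z_1$ are exactly the patterns of level at most $1$, and Proposition \ref{prp:length} applies.

Let $N\geq2$. We translate each pattern $s$ of level at most $N$ into a $1$-pattern $s^\flat$ over $Z_N$. Put $s^\flat=\emptyset$ if $s$ has level less than $N$, or if $s=\sigma^1_N(t)$ with $t$ of level less than $N$. In all other cases let $\flat$ commute with the outermost operation. By induction, using Lemma \ref{lem:top} and the closedness of $Z_N$, every pattern $s$ of level $N$ is contained in $Z_N$, and $s^\flat$ always denotes $s\cap Z_N$.

Conversely, substituting $\sigma^1_N(\emptyset)$ for $\emptyset$ turns any $1$-pattern over $Z_N$ into a pattern of level $N$ denoting the same set. So the patterns of level exactly $N$ denote the same sets as the $1$-patterns over $Z_N$.

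By Proposition \ref{prp:length} their least elements have order type $\gamma_N$. By Lemma \ref{lem:top}.2 these elements lie in the interval $[\min Z_N,\min Z_{N+1})$, above $|t|$ for every $t$ of smaller level. Hence the patterns of level at most $N$ form an initial segment of length $\gamma_1+\cdots+\gamma_N=\gamma_N$, and a pattern $s$ of level $N\geq2$ has rank
\[
\gamma_{N-1}+o_N(s^\flat).
\]
The whole order has length $\sup_N\gamma_N=\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ZFC}]
For $\alpha<\omega_1^L$ the structure $L_\alpha$ is coded by a real in $L$. By Shoenfield's theorem, the truth of $\Sigma^1_2$- and $\Pi^1_2$-statements in $L_\alpha$ is absolute between $L$ and $V$. So a pattern of level at most $2$ has the same members below $\omega_1^L$ in $L$ as in $V$. It has such a member, by Lemma \ref{lem:top} applied in $L$. Thus $|s|$ is absolute for these patterns, and Theorem \ref{th:L} applies with $\gamma_2=\varphi\varepsilon_00$.
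\end{proof}

\begin{proof}[Proof of Theorem \ref{th:card}]
Fix an ordinal which, for each $n$, exceeds a $\Sigma^m_n$-indescribable cardinal. Let $Z$ be the set of inaccessibles below it, and restrict all classes to $Z$. Put $\Phi_n=\Sigma^m_n$, $P_n=\sigma^m_n$ and $Q_n=\pi^m_n$. Locality now refers to $V_\kappa$ in place of $L_\alpha$. A code at $\kappa$ is a pair $p=\langle e,A\rangle$ with $A\subset V_\kappa$, and at $\beta<\kappa$ it is read as $\langle e,A\cap V_\beta\rangle$.

Under $V=L$ we have $H(\kappa^{+m})=L_{\kappa^{+m}}$, and the elements of this set are coded by well-founded extensional relations on $V_{\kappa+m-1}$. By this standard coding, $\Sigma^m_n$-statements about $\langle V_\kappa,\in,A\rangle$ correspond uniformly to $\Sigma_n$-statements in $L_{\kappa^{+m}}$ about $V_{\kappa+m-1}$ and $A$. Define $\|p\|_\kappa$ by least witnesses as before.

Since $L_{\kappa^{+m}}$ satisfies collection, (N1)--(N3) hold. For (N3), note that quantifiers over codes are bounded by an element of $L_{\kappa^{+m}}$, because $m\geq2$. Property (N4) holds because $V_{\beta+m}\in V_\kappa$ for $\beta<\kappa$. The proof of Lemma \ref{lem:laws} uses only (N1)--(N4) and the inclusions between the classes $\Phi_n,\check\Phi_n$. It therefore applies, with the conditions `$p\in L_\beta$' omitted, for every $N$.

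Let $O$ be an operator of level above $N$, and $t$ a pattern of level at most $N$. By (R6), $OZ\cap t=Ot$, and induction on $t$ gives $OZ\subset t$. Thus $OZ=Ot$. Since $P_{N+1}Z$ is non-empty, so is $t$, and $|t|$ lies below every member of $OZ$.

The least element of a pattern in which $O$ occurs is at least $\min OZ$. So the patterns of level at most $N$ form an initial segment. By Proposition \ref{prp:length} it has length $\gamma_N$, with ranks given by $o_N$. The whole order has length $\Gamma_0$.
\end{proof}

\end{document}
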